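\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[centertableaux]{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bt}{\mathbf{t}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Refined dual Grothendiecks and Pascal's rule]{Refined dual Grothendieck polynomials, Pascal's rule, and Jacobi--Trudi formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

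\begin{abstract}
We give a short proof of the Jacobi--Trudi formula for skew refined dual Grothendieck polynomials, which was conjectured by Grinberg and proved by Kim and by Motegi and Scrimshaw.
The proof is one two-term recurrence, which deletes a vertical run of largest entries from a reverse plane partition and applies Pascal's rule to consecutive rows of the determinant.
The dual formula has an equally short proof.
We then deduce the five-vertex model description, the transition probabilities of last passage percolation, and the relation with the Schur measure.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Dual Grothendieck polynomials represent the Schubert classes in the K-homology of the Grassmannian.
Lam and Pylyavskyy~\cite{LP07} described them as generating functions of reverse plane partitions, and Galashin, Grinberg, and Liu~\cite{GGL16} added one parameter $t_i$ for each row to obtain the refined polynomials $g_{\lambda/\mu}(\xx;\bt)$.
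Yeliussizov~\cite{Yel19,Yel20} connected the unrefined polynomials with last passage percolation (LPP).

Grinberg conjectured two Jacobi--Trudi formulas for $g_{\lambda/\mu}(\xx;\bt)$.
The dual one, in elementary symmetric functions, was proved with lattice paths by Kim~\cite{Kim20} and by Amanov and Yeliussizov~\cite{AY22}.
The one in homogeneous symmetric functions was obtained for equal $t_i$ in~\cite{AY22,Iwa20}, and in general by Kim~\cite{Kim22} and by Motegi and Scrimshaw~\cite[Thm.~4.15]{MS20}.
Following Johansson~\cite{Joh10}, the latter authors evaluate a one-variable determinant by induction on its size, and then multiply such determinants using summation by parts and the Cauchy--Binet formula.
Equivalent formulas for LPP are due to Dieker and Warren~\cite{DW08} for a single time step and to Johansson and Rahman~\cite{JR22} in general.
Later work gives extensions to canonical Grothendieck polynomials~\cite{HJKSS1,HJKSS2}, a free-fermionic description~\cite{IMS22}, and ribbon decomposition determinants (see~\cite{AdY26} and its references).

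Here we prove both formulas (Theorems~\ref{thm:JT_h} and~\ref{thm:JT_e}) for all skew shapes and all $\bt$.
Each proof takes about half a page and needs only Pascal's rule and row operations.
From them we also recover, in a few lines each,
\begin{itemize}
\item the five-vertex model for $g_\lambda(\xx;\bt)$ and the Cauchy and Littlewood identities of~\cite{MS20};
\item the determinantal transition probabilities of inhomogeneous LPP; and
\item the relation between LPP and the Schur measure~\cite{BR01,Joh00}.
\end{itemize}

The formulas are all known, and our contribution is the proof.
Its closest relatives are those of Kim~\cite{Kim22} and of Hwang, Jang, Kim, Song, and Song~\cite{HJKSS2}.
Like them, we follow Wachs~\cite{Wac85} in bounding the entries row by row and comparing recurrences; Pascal's rule and vanishing blocks are used in those papers too.
Their theorems are more general than ours, since they allow lower bounds on the entries and, in~\cite{HJKSS2}, a second family of parameters.
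Their proofs go through a sequence of technical lemmas.
Kim, for instance, fills the shape one box at a time, so he must attach determinants to partial fillings of diagrams that are not skew shapes.
The simplification here comes from always deleting the \emph{largest} entry, and deleting its \emph{entire vertical run} at once.
The induction then never leaves flagged skew shapes, and one recurrence covers every case.

The paper has three further sections.
Section~\ref{sec:background} fixes notation.
Section~\ref{sec:determinants} proves the two Jacobi--Trudi formulas and derives the identities.
Section~\ref{sec:probability} treats LPP and the Schur measure.

\section{Combinatorics}
\label{sec:background}

This section collects our definitions and one elementary fact about determinants.
Let $\xx = (x_1, \dotsc, x_n)$ and $\bt = (t_1, t_2, \dotsc)$ be commuting indeterminates, and fix an integer $\ell \geq 1$.

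\subsection{Reverse plane partitions}

We write partitions as $\ell$-tuples, allowing zero parts, and draw them in English convention.
The conjugate of $\lambda$ is $\lambda'$, and $\mu \subseteq \lambda$ means $\mu_i \leq \lambda_i$ for all $i$.
A \defn{reverse plane partition (RPP)} of shape $\lambda/\mu$ is a filling of $\lambda/\mu$ by positive integers that weakly increase along rows and down columns.
A \defn{run} is a maximal set of boxes in one column with the same entry.
A run with entry $k$ in rows $p, \dotsc, q$ has \defn{weight}
\[
x_k t_p t_{p+1} \dotsm t_{q-1},
\]
and the weight of an RPP is the product of the weights of its runs.
Thus the exponent of $x_k$ counts the columns containing $k$, and the exponent of $t_i$ counts the boxes in row $i$ that agree with the box below, as in~\cite{GGL16}.

A \defn{flag} is a sequence of integers $\ff = (f_1, \dotsc, f_\ell)$ with $0 \leq f_1 \leq \cdots \leq f_\ell$.
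Let $g^{\ff}_{\lambda/\mu}$ be the total weight of the RPPs of shape $\lambda/\mu$ whose entries in each row $i$ are at most $f_i$; it is $0$ if $\mu \not\subseteq \lambda$.
The \defn{refined dual Grothendieck polynomial} $g_{\lambda/\mu}(\xx;\bt)$ is the case $\ff = (n, \dotsc, n)$.
At $\bt = 0$ only semistandard tableaux contribute, and we obtain the flagged Schur function $s^{\ff}_{\lambda/\mu}$ and the Schur function $s_{\lambda/\mu}(\xx)$.

\subsection{Pascal's rule and vanishing blocks}

For a formal difference of indeterminates $A = \sum_i y_i - \sum_j z_j$, define $h_d[A]$ and $e_d[A]$ for $d \in \ZZ$ by
\[
\sum_{d} h_d[A] u^d = \frac{\prod_j (1 - z_j u)}{\prod_i (1 - y_i u)},
\qquad\qquad
\sum_{d} e_d[A] u^d = \frac{\prod_i (1 + y_i u)}{\prod_j (1 + z_j u)}.
\]
Both are $0$ for $d < 0$ and $1$ for $d = 0$.
Comparing coefficients gives \defn{Pascal's rule} for an indeterminate $y$:
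\begin{subequations}
\begin{align}
h_d[A + y] & = h_d[A] + y\, h_{d-1}[A + y], \label{eq:pascal_h} \\
e_d[A + y] & = e_d[A] + y\, e_{d-1}[A]. \label{eq:pascal_e}
\end{align}
\end{subequations}
For $k \geq 0$, put $X_k = x_1 + \cdots + x_k$ and $T_k = t_1 + \cdots + t_k$.

\begin{lemma}
\label{lemma:blocks}
Let $\lambda, \mu \in \ZZ^\ell$ be weakly decreasing, and put $d_{ij} = \lambda_i - \mu_j - i + j$.
Let $M$ be an $\ell \times \ell$ matrix with $M_{ij} = 0$ when $d_{ij} < 0$ and $M_{ij} = 1$ when $d_{ij} = 0$.
\begin{enumerate}
\item[(a)] If $\mu \not\subseteq \lambda$, then $\det M = 0$.
\item[(b)] If $M_{ij} = 0$ whenever $i \leq j$ and $\lambda_i > \mu_j$, then $\det M = \delta_{\lambda\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda_k < \mu_k$, then $M_{ij} = 0$ for $i \geq k \geq j$.
If $\lambda_k > \mu_k$ in~(b), then $M_{ij} = 0$ for $i \leq k \leq j$.
In either case $M$ has a zero block whose side lengths add up to $\ell + 1$, so $\det M = 0$.
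If $\lambda = \mu$, then $M$ is unitriangular.
\end{proof}

\section{Determinants}
\label{sec:determinants}

In this section we prove the two Jacobi--Trudi formulas.
The idea is the same for both.
Pascal's rule in the last variable $x_n$ starts a run of $n$'s, and Pascal's rule in the variables $t_i$ extends that run one box at a time.

\subsection{The Jacobi--Trudi formula}

\begin{thm}
\label{thm:JT_h}
For all partitions $\lambda, \mu$ with at most $\ell$ parts and every flag $\ff$, we have
\begin{equation}
\label{eq:JT_flagged}
g^{\ff}_{\lambda/\mu} = \det \Bigl[ h_{\lambda_i - \mu_j - i + j}[X_{f_i} + T_{i-1} - T_{j-1}] \Bigr]_{i,j=1}^{\ell}.
\end{equation}
In particular,
\begin{equation}
\label{eq:JT_h}
g_{\lambda/\mu}(\xx;\bt) = \det \Biggl[ \sum_{m \geq 0} \alpha_m^{ij}(\bt)\, h_{\lambda_i - \mu_j - i + j - m}(\xx) \Biggr]_{i,j=1}^{\ell},
\end{equation}
where $\alpha_m^{ij}(\bt)$ is $h_m(t_j, \dotsc, t_{i-1})$ for $i \geq j$ and $e_m(-t_i, \dotsc, -t_{j-1})$ for $i < j$.
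\end{thm}

\begin{proof}
Since $\alpha_m^{ij}(\bt) = h_m[T_{i-1} - T_{j-1}]$, Equation~\eqref{eq:JT_h} is the case $\ff = (n, \dotsc, n)$ of~\eqref{eq:JT_flagged}.

Fix $\mu$, and let $\lambda \in \ZZ^\ell$ be any weakly decreasing sequence.
If $\mu \not\subseteq \lambda$, both sides of~\eqref{eq:JT_flagged} vanish by Lemma~\ref{lemma:blocks}(a).
For $\mu \subseteq \lambda$, we induct on $\sum_i (\lambda_i + f_i)$.
If $\ff = 0$, both sides equal $\delta_{\lambda\mu}$ by Lemma~\ref{lemma:blocks}(b), because $h_d[-t_i - \cdots - t_{j-1}] = 0$ for $d > j - i \geq 0$.

Otherwise, put $n = f_\ell \geq 1$.
Let $p$ be the first row with $f_p = n$, and let $q$ be the last row with $\lambda_q = \lambda_p$.
Form $\ff^-$ by subtracting $1$ from $f_p$, and form $\lambda^-$ by subtracting $1$ from each of $\lambda_p, \dotsc, \lambda_q$.
Then $\ff^-$ is a flag and $\lambda^-$ is weakly decreasing, so it suffices to show that both sides of~\eqref{eq:JT_flagged} satisfy
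\begin{equation}
\label{eq:recurrence}
F(\lambda, \ff) = F(\lambda, \ff^-) + x_n t_p \dotsm t_{q-1}\, F(\lambda^-, \ff).
\end{equation}

\emph{The left side.}
The RPPs with no $n$ in row $p$ give the first term.
If row $p$ contains $n$, then so does its last box, and so does every box below that one.
As there is no $n$ above row $p$, these boxes form a run in rows $p, \dotsc, q$, of weight $x_n t_p \dotsm t_{q-1}$.
Deleting it leaves an RPP of shape $\lambda^-/\mu$ with flag $\ff$.
Conversely, the run can be appended to any such RPP, since $n = f_p = \cdots = f_q$ is the largest entry allowed.
This gives the second term.

\emph{The right side.}
Put $a = \lambda_p$, and consider the row vectors
\[
r_i(b) = \Bigl( h_{b - \mu_j - i + j}[X_n + T_{i-1} - T_{j-1}] \Bigr)_{j=1}^{\ell}.
\]
Rows $p, \dotsc, q$ of the matrix are $r_p(a), \dotsc, r_q(a)$.
By~\eqref{eq:pascal_h} with $y = x_n$, row $p$ is the sum of the corresponding row for $\ff^-$ and $x_n r_p(a-1)$.
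The first summand gives the first term of~\eqref{eq:recurrence}.
The second gives $x_n$ times the determinant with $r_p(a-1)$ in row $p$.
Now~\eqref{eq:pascal_h} with $y = t_i$ reads
\[
r_{i+1}(a) - r_i(a-1) = t_i\, r_{i+1}(a-1).
\]
So for $i = p, \dotsc, q-1$ in turn, we subtract row $i$ from row $i+1$ and take out the factor $t_i$.
This leaves $r_p(a-1), \dotsc, r_q(a-1)$ in rows $p, \dotsc, q$, which gives the second term.
\end{proof}

\begin{ex}
Take $\lambda/\mu = 4331/1$ and $\ff = (2,3,3,3)$.
Then $n = 3$, $p = 2$, $q = 3$, and $\lambda^- = 4221$.
One instance of the deletion is
\[
\begin{ytableau}
\none & 1 & 2 & 2 \\
1 & 1 & *(darkred!40) 3 \\
1 & 3 & *(darkred!40) 3 \\
2
\end{ytableau}
\quad \longmapsto \quad
\begin{ytableau}
\none & 1 & 2 & 2 \\
1 & 1 \\
1 & 3 \\
2
\end{ytableau}\,,
\]
which divides the weight $x_1^2 x_2^3 x_3^2 t_1 t_2^2$ by $x_3 t_2$.
In the determinant, the same factor comes from splitting row $2$ and then subtracting it from row $3$.
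\end{ex}

\subsection{The dual Jacobi--Trudi formula}

No flags are needed for the dual formula.
To treat empty columns uniformly, we introduce an extra indeterminate $t_0$ and put $T_{-1} = -t_0$, so that $T_k = T_{k-1} + t_k$ for all $k \geq 0$.
The theorem shows that the determinant does not depend on $t_0$.

\begin{thm}
\label{thm:JT_e}
For all partitions $\lambda, \mu$ with at most $\ell$ parts, we have
\[
g_{\lambda'/\mu'}(\xx;\bt) = \det \Bigl[ e_{\lambda_i - \mu_j - i + j}[X_n + T_{\lambda_i - 1} - T_{\mu_j}] \Bigr]_{i,j=1}^{\ell}.
\]
\end{thm}

\begin{proof}
Fix $\mu$ and induct on $n$.
For $n = 0$, both sides equal $\delta_{\lambda\mu}$ by Lemma~\ref{lemma:blocks}(b): if $i \leq j$ and $\lambda_i > \mu_j$, then $T_{\lambda_i - 1} - T_{\mu_j}$ is a sum of $\lambda_i - \mu_j - 1 < d_{ij}$ indeterminates.

Let $n \geq 1$.
Put $w(a,a) = 1$ and $w(a,b) = x_n t_{b+1} \dotsm t_{a-1}$ for $b < a$.
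This is the weight of the $n$'s that extend a column from height $b$ to height $a$.
Deleting all the $n$'s therefore shows that the left side satisfies
\begin{equation}
\label{eq:branching}
F_n(\lambda) = \sum_{\nu \subseteq \lambda} F_{n-1}(\nu) \prod_{i=1}^{\ell} w(\lambda_i, \nu_i),
\end{equation}
where the sum is over partitions $\nu$.
We show that the determinant does too.

For $1 \leq i \leq \ell + 1$ and $b \geq 0$, let
\[
v_i(b) = \Bigl( e_{b - \mu_j - i + j}[X_{n-1} + T_{b-1} - T_{\mu_j}] \Bigr)_{j=1}^{\ell}.
\]
By~\eqref{eq:pascal_e} with $y = x_n$, row $i$ of the matrix is $v_i(\lambda_i) + x_n v_{i+1}(\lambda_i)$.
By~\eqref{eq:pascal_e} with $y = t_{b-1}$, we have $v_{i+1}(b) = v_i(b-1) + t_{b-1} v_{i+1}(b-1)$ for $b \geq 1$.
Iterating this, for any $0 \leq c \leq \lambda_i$ we can write row $i$ as
\[
\sum_{\nu_i = c}^{\lambda_i} w(\lambda_i, \nu_i)\, v_i(\nu_i) \; + \; x_n t_c \dotsm t_{\lambda_i - 1}\, v_{i+1}(c).
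\]
Expand the rows by linearity in the order $i = \ell, \dotsc, 1$, taking $c = \nu_{i+1}$ with $\nu_{\ell+1} = 0$.
The last term never contributes.
For $i = \ell$ it vanishes since $v_{\ell+1}(0) = 0$, and for $i < \ell$ it is a multiple of the row below, which has already become $v_{i+1}(\nu_{i+1})$.
What remains is~\eqref{eq:branching}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:JT_e} is stated as in~\cite{Kim22}.
It is~\cite[Thm.~4.19]{MS20} after correcting misprints there: the shape should be conjugated, $\bt^{-1}$ should be $\bt$, and the two cases defining $\widetilde{\alpha}_m^{ij}$ should be exchanged.
Equation~\eqref{eq:JT_h} and Theorem~\ref{thm:JT_e} also hold for infinitely many variables $\xx$, since each monomial involves only finitely many of them.
\end{remark}

\subsection{Identities}

We begin with straight shapes; compare~\cite{LN14} and~\cite[Sec.~3]{MS20}.

\begin{cor}
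\label{cor:straight}
Let $\ff = (n, n+1, \dotsc, n + \ell - 1)$. Then
\[
g_\lambda(\xx;\bt) = \det \bigl[ h_{\lambda_i - i + j}(\xx, t_1, \dotsc, t_{i-1}) \bigr]_{i,j=1}^{\ell} = s_\lambda^{\ff}(\xx, t_1, \dotsc, t_{\ell-1}).
\]
\end{cor}

\begin{proof}
For $\mu = \emptyset$, column $j$ of~\eqref{eq:JT_h} is the sum over $0 \leq m < j$ of $h_m[-T_{j-1}]$ times column $j - m$ of the matrix above.
This change of columns is unitriangular, which gives the first equality.
The second is~\eqref{eq:JT_flagged} at $\bt = 0$, applied to the variables $(\xx, t_1, \dotsc, t_{\ell-1})$.
\end{proof}

A state of the five-vertex model in~\cite[Sec.~3.2]{MS20} is a family of nonintersecting north-east lattice paths.
The $i$-th path goes from $(\ell + 1 - i, 1)$ to $(\lambda_i + \ell + 1 - i, n + i - 1)$, and an east step at height $k$ is weighted by the $k$-th entry of $(\xx, \bt)$.
Listing the heights of the east steps of path $i$ in row $i$ is the usual bijection with semistandard tableaux flagged by $\ff$.
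So Corollary~\ref{cor:straight} shows that the partition function is $g_\lambda(\xx;\bt)$, which is~\cite[Thm.~3.8]{MS20}.

For $\lambda \subseteq m^\ell$, let $\lambda^\dagger = (m - \lambda_\ell, \dotsc, m - \lambda_1)$, and let $\bt^\dagger = (t_{\ell-1}, \dotsc, t_1)$.

\begin{cor}[{Cauchy and Littlewood identities~\cite[Cor.~3.12, Cor.~3.14]{MS20}}]
For any finite sequence of indeterminates $\yy$, we have
\begin{subequations}
\begin{align}
s_{m^\ell}(\xx, \yy, t_1, \dotsc, t_{\ell-1}) & = \sum_{\lambda \subseteq m^\ell} g_\lambda(\xx;\bt)\, g_{\lambda^\dagger}(\yy;\bt^\dagger), \label{eq:Cauchy} \\
s_{m^\ell}(\xx, t_1, \dotsc, t_\ell) & = \sum_{\lambda \subseteq m^\ell} g_\lambda(\xx;\bt) \prod_{i=1}^{\ell} t_i^{m - \lambda_i}. \label{eq:Littlewood}
\end{align}
\end{subequations}
\end{cor}

\begin{proof}
Theorem~\ref{thm:JT_e} gives $g_{m^\ell}(\xx, \yy; \bt) = \det [ e_{\ell - i + j}(\xx, \yy, t_1, \dotsc, t_{\ell-1}) ]_{i,j=1}^m$.
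By the same theorem at $\bt = 0$, this is the left side of~\eqref{eq:Cauchy}.
Now cut an RPP of shape $m^\ell$ into the part $\lambda$ weighted by $\xx$ and the part $m^\ell/\lambda$ weighted by $\yy$.
Rotating the second part by $\pi$ and reversing the order of its letters gives an RPP of shape $\lambda^\dagger$, with $\bt$ replaced by $\bt^\dagger$.
The order of $\yy$ is immaterial by~\eqref{eq:JT_h}, so~\eqref{eq:Cauchy} follows.
Taking $\yy = (t_\ell)$ gives~\eqref{eq:Littlewood}.
\end{proof}

\section{Probability theory}
\label{sec:probability}

We now translate the results above into statements about LPP.
Throughout this section, $\bt = (t_1, \dotsc, t_\ell)$ and $\xx$ consist of real numbers in $(0,1)$, and we put $C = \prod_{i=1}^{\ell} \prod_{k=1}^{n} (1 - t_i x_k)$.

\subsection{Last passage percolation}

For $1 \leq i \leq \ell$ and $1 \leq k \leq n$, let $w_{ik}$ be independent random variables with $P(w_{ik} = r) = (1 - t_i x_k)(t_i x_k)^r$ for $r \geq 0$.
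Starting from a partition $\bG(0) = \mu$, define the \defn{last passage times} $\bG(k) = (G_1(k), \dotsc, G_\ell(k))$ by
\begin{equation}
\label{eq:LPP}
G_i(k) = \max \bigl( G_i(k-1), G_{i+1}(k) \bigr) + w_{ik},
\qquad\qquad
G_{\ell+1}(k) = 0.
\end{equation}
This is the Markov chain of~\cite[Sec.~4.2]{MS20}, with the rows numbered so that $t_i$ goes with the $i$-th part.
When $\mu = \emptyset$, the time $G_1(n)$ is the largest sum of the $w_{ik}$ along a directed path from $(\ell, 1)$ to $(1, n)$.

In~\cite{MS20}, the next identity serves as the definition of $g_{\lambda/\mu}$, so it shows that our theorems apply to that definition as well.
The bijection in the proof is Yeliussizov's~\cite{Yel19,Yel20}.

\begin{thm}[{\cite[Thm.~4.8, Cor.~4.12]{MS20}}]
\label{thm:LPP}
We have
\[
P\bigl( \bG(n) = \lambda \mid \bG(0) = \mu \bigr) = C\, \bt^{\lambda - \mu}\, g_{\lambda/\mu}(\xx; \bt^{-1}).
\]
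\end{thm}

\begin{proof}
Equation~\eqref{eq:LPP} can be solved for $w_{ik}$, so it is a bijection between nonnegative integer matrices $(w_{ik})$ and chains of partitions $\mu = \bG(0) \subseteq \cdots \subseteq \bG(n)$ with at most $\ell$ parts.
Filling $\bG(k)/\bG(k-1)$ with $k$ identifies the chains ending at $\lambda$ with the RPPs of shape $\lambda/\mu$ with entries at most $n$.
Under this identification, $w_{ik}$ is the number of runs of $k$'s that end in row $i$.
Hence $\sum_i w_{ik}$ is the exponent of $x_k$ in the weight of the RPP, and $\sum_k w_{ik}$ is $\lambda_i - \mu_i$ minus the exponent of $t_i$.
It remains to sum the probabilities $C \prod_{i,k} (t_i x_k)^{w_{ik}}$.
\end{proof}

Substituting~\eqref{eq:JT_h} gives the determinantal transition probability of~\cite[Cor.~4.18]{MS20} and~\cite[Thm.~1]{JR22}.
Substituting Theorem~\ref{thm:JT_e} gives its dual.

\subsection{The Schur measure}

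The \defn{Schur measure}~\cite{Oko01} assigns the probability $C s_\nu(\xx) s_\nu(\bt)$ to a partition $\nu$.

\begin{thm}[\cite{BR01,Joh00}]
If $\bG(0) = \emptyset$, then
\[
P\bigl( G_1(n) \leq m \bigr) = C\, (t_1 \dotsm t_\ell)^m\, s_{m^\ell}(\xx, \bt^{-1}) = C \sum_{\nu_1 \leq m} s_\nu(\xx) s_\nu(\bt).
\]
\end{thm}

\begin{proof}
For the first equality, sum Theorem~\ref{thm:LPP} over $\lambda \subseteq m^\ell$ and apply~\eqref{eq:Littlewood} with $\bt^{-1}$ in place of~$\bt$.
Next, \eqref{eq:Cauchy} at $\bt = 0$ says $s_{m^\ell}(\xx, \yy) = \sum_{\nu \subseteq m^\ell} s_\nu(\xx) s_{\nu^\dagger}(\yy)$.
Take $\yy = \bt^{-1}$ here.
The bialternant formula $s_\nu(\bt) = \det[t_i^{\nu_j + \ell - j}] / \det[t_i^{\ell - j}]$ (see~\cite[Thm.~7.15.1]{Sta99}) gives $(t_1 \dotsm t_\ell)^m s_{\nu^\dagger}(\bt^{-1}) = s_\nu(\bt)$.
Since $s_\nu(\bt) = 0$ when $\nu$ has more than $\ell$ parts, the second equality follows.
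\end{proof}

\end{document}
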